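\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\spg}{\mathfrak{sp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NF}{NF}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Bounding Pairs and Normal Functions]{Bounding Pairs and Normal
Functions over Moduli Spaces of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A smooth projective curve $C$ determines a homologically trivial cycle
$C-C^-$ in its jacobian, and a point $x$ of $C$ determines a divisor
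class $(2g-2)x-K_C$ of degree zero. Both give normal functions over
moduli spaces of curves. The main theorem of Hain's paper \cite{hain}
says that in genus $g\ge3$, whatever the level, these account for all
normal functions attached to non-trivial irreducible representations of
the symplectic group. In particular, when there are no marked points,
each is a half integer multiple of the normal function of $C-C^-$, up to
torsion. The purpose of this paper is to give a short proof of that
theorem. The precise statement is Theorem~\ref{main}. It contains
statements (8.1)--(8.4) of \cite{hain}, in the numbering of the arXiv
version, and also covers generically defined normal functions.

The main difficulty is to compute the first rational homology of the
Torelli group $T_g$. Hain quotes this from Johnson, who proves that the
kernel of his homomorphism is generated by separating twists, and that
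these twists have finite order in $H_1(T_g)$ \cite{johnson2,johnson3}.
The simplest proof we know of is Putman's \cite{putman}. It has the same
two steps, and carries out the first by an induction over the Torelli
groups of subsurfaces. The recent treatment by Brendle, Margalit and
Putman \cite{bmp} gives a new computation of the $2$-torsion, and takes
the torsion free part from these same two facts. Gaifullin
\cite{gaifullin} proves that $H_k(T_g,\Q)$ is a finite dimensional
algebraic representation for $k\le g-2$, using the complex of homologous
curves and the bounded generation of $Sp_g(\Z)$.

We never consider the Johnson kernel. We start from the older fact, on
which Johnson and Putman also build, that $T_g$ is generated by bounding
pair maps. The classes of these infinitely many generators satisfy three
evident relations (Section~\ref{pairs}). A lemma of linear algebra
(Section~\ref{algebra}) shows that these relations force them to be the
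values of an alternating trilinear form. This bounds $H_1(T_g,\Q)$ from
above. One integral, which computes the monodromy of $C-C^-$, shows that
the bound is attained (Section~\ref{monodromy}).

Three other substantial theorems enter the proof in \cite{hain}, and we
do not quote these either. The case of Raghunathan's vanishing theorem
\cite{raghunathan} that is needed is deduced from the parallelogram law
in Section~\ref{vanishing}. Borel's theorem on stable cohomology
\cite{borel} becomes unnecessary, because the explicit normal functions
already supply every cohomology class. In place of Saito's mixed Hodge
modules we use only the theorem of the fixed part. Apart from textbook
material, the results used in the proof of Theorem~\ref{main} are the
three stated in Section~\ref{prelim}. In Section~\ref{picard} we recover
the finite generation of Picard groups and a Franchetta theorem with
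level. We obtain no information about the torsion in $H_1(T_g,\Z)$, and
none is needed.
\medskip

\noindent{\it Attributions.} The plan of identifying a homology group of
$T_g$ from symbols indexed by genus one summands is taken from Minahan
and Putman \cite{mp1,mp2}, who use it for $H_2$; see also \cite{bmp}. The
first step of Lemma~\ref{trilinear} is the classical argument of
kinematics that an equiprojective vector field is an infinitesimal rigid
motion. The formula in Proposition~\ref{ceresa} is due to Johnson
\cite{johnson:quotient} and Hain \cite{hain}, and Church and Farb
\cite{church-farb} make similar computations with mapping tori. Building
a Lie algebra representation from logarithms of unipotent elements is a
known route to superrigidity; compare Steinberg \cite{steinberg}. The two
Hodge theoretic arguments in Section~\ref{classification} are adapted
from the proofs of (7.1) and (9.3) in \cite{hain}, and are given here in
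full.

\section{Mapping Class Groups and Normal Functions}\label{prelim}

Throughout, $S$ is a closed oriented surface of genus $g\ge3$. Write $H$
for $H_1(S,\Z)$ and $x\cdot y$ for its intersection form. Fix a standard
symplectic basis $a_1,b_1,\dots,a_g,b_g$, and put
\[
\theta=\sum a_i\wedge b_i,\qquad
\Lambda=\textstyle\bigwedge^3H/(\theta\wedge H).
\]
The group $\Lambda$ is free abelian. Denote by $V(\lambda)$ the
irreducible rational representation of $Sp_g=Sp(H_\Q)$ of highest weight
$\lambda$. It is absolutely irreducible. We have $H_\Q=V(\lambda_1)$ and
$\Lambda_\Q=V(\lambda_3)$.

Let $\Gamma_{g,r}^n$ be the mapping class group in genus $g$ with $n$
marked points and $r$ boundary components. It is finitely generated and
maps onto $Sp_g(\Z)$, with kernel the Torelli group $T_{g,r}^n$. For a
subgroup $L$ of finite index in $Sp_g(\Z)$, let $\Gamma_{g,r}^n(L)$ be
the preimage of $L$. The corresponding moduli space $\M_{g,r}^n(L)$
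parametrizes curves with a level $L$ structure, $r+n$ distinct points
$x_j$, and a non-zero cotangent vector at $r$ of them. When
$\Gamma_{g,r}^n(L)$ is torsion free, this is a smooth quasi-projective
variety with fundamental group $\Gamma_{g,r}^n(L)$, and it carries a
universal curve. Replacing the level structure by a symplectic
isomorphism $H_1(C,\Z)\cong H$ gives Torelli space $\T_{g,r}^n$, whose
fundamental group is $T_{g,r}^n$. Indices equal to zero are dropped.

Suppose that $R\subset S$ is a two-holed torus with connected
complement. Orient its boundary curves so that they have the same class
$z\in H$, and name them $c,c'$ so that $R$ lies to the left of $c$. The
product of Dehn twists
\[
\beta(R,z)=t_c\,t_{c'}^{-1}\in T_g
\]
is a {\it genus one bounding pair map}. The first result we quote is due
to Birman, Powell and Johnson \cite{birman,powell,johnson:gen}. A short
self-contained proof is in \cite{hatcher-margalit}.

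\begin{theorem}\label{generation}
For $g\ge3$, the genus one bounding pair maps generate $T_g$.
\end{theorem}

Let $V$ be a polarizable variation of torsion free $\Z$ Hodge structure
of negative weight over a smooth connected quasi-projective variety $B$.
We use one letter for a local system and its fiber. Sections of the
bundle $JV=V_\C/(F^0+V_\Z)$ correspond to families of extensions of mixed
Hodge structures
\[
0\to V\to E\to\Z\to0.
\]
A holomorphic section is a {\it normal function} if $E$ is an admissible
variation of mixed Hodge structure \cite{sz}; these are called good in
\cite{hain}. Admissibility depends only on $E_\Q$, is tested on curves,
and is unaffected by passing to finite branched covers of them. Normal
functions form a group $\NF(B,V)$, and the underlying local system of $E$
defines a homomorphism
\[
\NF(B,V)\to H^1(\pi_1(B),V_\Z).
\]
If $\epsilon\in E_\Z$ lifts $1$, and a loop $t$ acts trivially on $V$,
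then $t\epsilon-\epsilon\in V_\Z$ is the {\it monodromy} of the normal
function along $t$. With the appropriate sign convention, it is the class
in $H_1(JV)=V_\Z$ of the loop traced out by the section.

We quote two general facts from Hodge theory. The first is needed even to
state the classification; see \cite{sz} and \cite{saito}.

\begin{theorem}\label{cycles}
The Abel--Jacobi invariants of an algebraic family of homologically
trivial cycles in a smooth projective family over $B$ form a normal
function.
\end{theorem}

The second is the theorem of the fixed part. It is \cite[(4.19)]{sz} when
$B$ is a curve. The general case follows by restricting to curves whose
fundamental groups surject onto $\pi_1(B)$.

\begin{theorem}\label{fixed}
The global flat sections of an admissible variation of $\Q$ mixed Hodge
structure over $B$ form a constant subvariation of mixed Hodge structure.
\end{theorem}

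\section{A Lemma on Alternating Forms}\label{algebra}

The following lemma is the heart of the proof.

\begin{lemma}\label{trilinear}
Let $W$ be a $\Q$ vector space. Suppose that an element $[x,y,z]$ of $W$
is given whenever $x,y,z\in H$ satisfy $x\cdot y=\pm1$ and
$x\cdot z=y\cdot z=0$, and that
\begin{enumerate}
\item[(a)] $[x,y,z]$ is additive in $z$;
\item[(b)] $[x',y',z]=\pm[x,y,z]$ when $x'\wedge y'=\pm x\wedge y$, with
the same sign;
\item[(c)] $[x+z,y,z]=[x,y,z]$.
\end{enumerate}
Then there is a linear map $\bigwedge^3H_\Q\to W$ that takes
$x\wedge y\wedge z$ to $[x,y,z]$ whenever the latter is defined.
\end{lemma}

\begin{proof}
We first hold the middle variable fixed. Let $y$ be primitive, choose
$x_0$ with $x_0\cdot y=1$, and let $K$ be the orthogonal complement of
$x_0$ and $y$ in $H$. For $u,w\in K$ set
\[
f(u,w)=[x_0+u,\;y,\;w-(u\cdot w)y],\qquad b(u,w)=f(u,w)-f(0,w).
\]
Both are additive in $w$. Relations (b) and (c) give $f(u+w,w)=f(u,w)$.
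Consequently
\[
b(w,w)=0\quad\text{and}\quad b(u,u-w)=b(w,u-w).
\]
Expanding the second identity gives $-b(u,w)=b(w,u)$. So $b$ is an
alternating bilinear form on $K$. Extend it to an alternating form $b_y$
on $H=\Z x_0\oplus\Z y\oplus K$ by putting $y$ in the radical and setting
$b_y(x_0,w)=f(0,w)$ for $w\in K$.

If $[x,y,z]$ is defined and $x\cdot y=1$, then $x\equiv x_0+u$ modulo $y$
and $z=w-(u\cdot w)y$ for some $u,w\in K$. Therefore
\[
[x,y,z]=f(u,w)=b_y(x,z).
\]
By (b), the outer terms are also equal when $x\cdot y=-1$. Do this for
one vector $y$ from each pair $\pm y$ of primitive vectors, and define
\[
F(x,ky,z)=k\,b_y(x,z),\qquad k\in\Z.
\]
The function $F:H^3\to W$ extends the symbol. It is bilinear and
alternating in its outer variables, it is homogeneous in the middle one,
and it vanishes when two of its arguments are equal.

Call a pair $\{x,y\}$ {\it skew} if $F(x,y,z)=-F(y,x,z)$ for all $z$. If
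all pairs are skew, then $F$ is trilinear and alternating, and we are
done. The condition is linear in $z$, so it can be checked on any set
that spans $H_\Q$. Observe also that if $\{x,z\}$ and $\{y,z\}$ are skew,
then
\begin{align*}
F(x,y,z)&=-F(z,y,x)=F(y,z,x)\\
&=-F(x,z,y)=F(z,x,y)=-F(y,x,z).
\end{align*}
Hence {\it $\{x,y\}$ is skew provided the vectors that form skew pairs
with both $x$ and $y$ span $H_\Q$.} We enlarge the set of known skew
pairs in three steps.
\begin{enumerate}
\item If $x\cdot y=\pm1$, then $\{x,y\}$ is skew. For $z$ orthogonal to
$x$ and $y$ the identity is (b), and for $z=x$ or $z=y$ both sides
vanish.
\item If $x,y$ are part of a basis of $H$, then $\{x,y\}$ is skew.
Indeed, $z\mapsto(x\cdot z,y\cdot z)$ maps $H$ onto $\Z^2$, so the
vectors $z$ with $x\cdot z=1$ and $y\cdot z=\pm1$ span $H_\Q$. Step (1)
applies to $\{x,z\}$ and $\{y,z\}$.
\item If $x,y$ are primitive, then $\{x,y\}$ is skew. Indeed, they lie in
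a direct summand $A$ of rank $2$, and the vectors $z$ with primitive
image in $H/A$ span $H_\Q$. Step (2) applies to $\{x,z\}$ and $\{y,z\}$.
\end{enumerate}
By homogeneity, every pair is skew.
\end{proof}

\section{Bounding Pair Maps}\label{pairs}

We now exhibit such symbols in $W=H_1(T_g,\Q)$. Let $Y\subset S$ be a
one-holed torus, and let $S'$ be the closed surface of genus $g-1$
obtained from $S$ by replacing $Y$ with a disk. Then $H_1(S')$ is the
orthogonal complement $H_1(Y)^\perp$ in $H$. Denote the unit tangent
bundle of $S'$ by $US'$. Pushing the disk around $S'$
\cite[\S4.2.5]{primer}, and extending by the identity on $Y$, defines a
homomorphism $\pi_1(US')\to\Gamma_g$. Its image acts trivially on
$H_1(S')$ and on $H_1(Y)$, and so lies in $T_g$.

Since $g\ge3$, the Euler number of $US'$ is non-zero. The fiber therefore
vanishes in $H_1(US',\Q)$, which equals $H_1(S',\Q)$. We obtain an
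additive map
\[
p_Y:H_1(Y)^\perp\to H_1(T_g,\Q).
\]
A primitive class $z\in H_1(S')$ is the core of an annulus in $S'$ that
contains the disk. This annulus corresponds to a two-holed torus
$R\supset Y$ in $S$. Pushing the disk along the core produces opposite
twists about the two boundary curves of $R$, up to a power of the fiber.
So, after fixing the sign of $p_Y$,
\begin{equation}\label{push}
p_Y(z)=\text{the class of }\beta(R,z).
\end{equation}
Every genus one bounding pair map arises in this way.

The map $p_Y$ depends only on the subgroup $H_1(Y)$ of $H$. To see this,
suppose that $H_1(Y_1)=H_1(Y)$, and choose a mapping class that takes $Y$
to $Y_1$. It preserves $H_1(Y)$ and $H_1(Y)^\perp$. Every symplectic
automorphism of these summands is induced by a mapping class supported in
$Y$ or in its complement, so we may arrange that the chosen class lies in
$T_g$. It then acts trivially on $H_1(T_g)$, whence $p_{Y_1}=p_Y$.

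Since $\Gamma_g$ maps onto $Sp_g(\Z)$, any $x,y$ with $x\cdot y=\pm1$
form a basis of some $H_1(Y)$. We may therefore define
\[
[x,y,z]=(x\cdot y)\,p_Y(z).
\]
This symbol is $Sp_g(\Z)$-equivariant.

\begin{proposition}\label{upper}
There is a linear surjection $\Phi:\Lambda_\Q\to H_1(T_g,\Q)$ that takes
$x\wedge y\wedge z$ to $[x,y,z]$ whenever the latter is defined.
\end{proposition}

\begin{proof}
Relations (a) and (b) of (\ref{trilinear}) hold by construction. For (c)
it suffices, by (a), to show that $[x+kz,y,z]=[x,y,z]$ when $z$ is
primitive and $k\in\Z$. Choose $R$ as in \eqref{push}. It contains a
simple closed curve $d$ of class $y$. The band sum of $d$ with a boundary
curve is a simple closed curve $d'\subset R$ of class $y\pm z$. The
mapping class $t_{d'}t_d^{-1}$ is supported in $R$, so it commutes with
$\beta(R,z)$. It fixes $y$ and $z$, and takes $x$ to $x\pm z$. Applying
its powers gives the relation.

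Lemma~\ref{trilinear} now gives a map $\bigwedge^3H_\Q\to H_1(T_g,\Q)$.
It is surjective by \eqref{push} and Theorem~\ref{generation}. It remains
to show that it kills $\theta\wedge H$. Cut $S$ along $g-1$ disjoint
curves of class $a_1$ into a cyclic chain of two-holed tori
$R_2,\dots,R_g$, where $R_i$ contains the handle that carries $a_i$ and
$b_i$. The product of the $\beta(R_i,a_1)$ telescopes to the identity. So
the image $\sum_{i\ge2}[a_i,b_i,a_1]$ of $\theta\wedge a_1$ is zero. The
same argument applies to the other basis vectors.
\end{proof}

\section{The Monodromy of the Basic Normal Functions}\label{monodromy}

Regard $H$ and $\Lambda$ as variations of Hodge structure of weight $-1$
over moduli space. For $x\in C$, let $C_x$ be the image of $C$ in
$\Jac C$ under the Abel--Jacobi map based at $x$, and let $C_x^-$ be the
image of $C_x$ under $-1$. The cycle $C_x-C_x^-$ bounds a $3$-chain.
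Integrating invariant real $3$-forms over this chain gives its
Abel--Jacobi invariant, a point of $\bigwedge^3H_\R/\bigwedge^3H$. Moving
$x$ translates $C_x$ and $C_x^-$. Since both have class $\theta$, the
invariant changes by an element of $\theta\wedge H_\R$. Its image $e(C)$
in $J\Lambda=\Lambda_\R/\Lambda$ thus depends only on $C$.

Suppose that $\Gamma_{g,r}^n(L)$ is torsion free. By (\ref{cycles}), the
pullback of $e$ to the universal curve over $\M_{g,r}^n(L)$ is a normal
function. So $e$ is one as well, because the universal curve has local
holomorphic sections, and has a section over a finite cover of each curve
in the base. We also have the normal functions
\[
\kappa_j=(2g-2)x_j-K_C\in JH,\qquad 1\le j\le r+n.
\]
Together they form a normal function
\[
\nu_0=(e,\kappa_1,\dots,\kappa_{r+n})
\quad\text{of the variation}\quad P=\Lambda\oplus H^{\oplus(r+n)}.
\]
On Torelli space, $\nu_0$ is an $Sp_g(\Z)$-equivariant map
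$\T_{g,r}^n\to P_\R/P$. Its monodromy is the map that it induces on
$H_1$.

\begin{proposition}\label{ceresa}
Suppose that $x,y\in H_1(R)$ satisfy $x\cdot y=1$. The monodromy
$e_\ast:H_1(T_g,\Z)\to\Lambda$ takes $\beta(R,z)$ to
$\pm2\,x\wedge y\wedge z$, where the sign depends only on conventions.
Consequently, $e_\ast:H_1(T_g,\Q)\to\Lambda_\Q$ is an isomorphism.
\end{proposition}

\begin{proof}
Realize $\beta=\beta(R,z)$ by twists in two collar annuli just outside
$R$. Choose a base point outside $R$ and the annuli, and put $J=H_\R/H$.
Along a loop in $\T_g^1$ that represents $\beta$, the Abel--Jacobi maps
form a homotopy $u:[0,1]\times S\to J$ from $u_0$ to
$u_0\circ\beta^{\pm1}$, through based maps that induce the identity on
$H$. The chain that bounds $C_x-C_x^-$ changes by the track of $u$ minus
the image of this track under $-1$. Since $-1$ reverses the sign of each
invariant $3$-form $\omega$, the class $e_\ast(\beta)$ is represented by
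the functional
\[
\omega\mapsto2\int_{[0,1]\times S}u^\ast\omega.
\]
We may compute this using any $u_0$ and any homotopy with the properties
just listed. Indeed, all such homotopies define maps from the mapping
torus to $J$ that agree on fundamental groups, and these maps are
homotopic because $J$ is a torus.

Let $s\in\R/\Z$ be the angular coordinate on either annulus, oriented by
$z$. Choose $u_0$ to be of the form $\text{constant}+sz$ on each annulus.
Let $h:S\to[0,1]$ be a smooth function that equals $1$ on $R$, is
independent of $s$ on the annuli, and vanishes elsewhere. The map that is
$s\mapsto s+h$ on the annuli and the identity elsewhere consists of two
opposite twists, and so represents $\beta^{\pm1}$. Up to the overall
sign, we may therefore take
\[
u_t=u_0+t\,h\,z.
\]
Then $u^\ast\omega=h\,dt\wedge u_0^\ast(\iota_z\omega)$, where $\iota_z$
is contraction with $z$. The $2$-form $u_0^\ast(\iota_z\omega)$ vanishes
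on the annuli, since $u_0$ has rank one there. Hence
\[
\int_{[0,1]\times S}u^\ast\omega=\int_Ru_0^\ast(\iota_z\omega).
\]
The form $\iota_z\omega$ descends to the quotient of $J$ by the circle in
the direction $z$. In this quotient $u_0$ collapses each boundary curve
of $R$ to a point, so that $R$ becomes a closed torus of class
$x\wedge y$. The integral is thus $\omega(z,x,y)$, as claimed.

The products $x\wedge y\wedge z$ for which the symbol is defined span a
non-zero submodule of the irreducible module $\Lambda_\Q$. So
$e_\ast\circ\Phi=\pm2$. Since $\Phi$ is surjective, both maps are
isomorphisms.
\end{proof}

\begin{proposition}\label{torelli}
The monodromy of $\nu_0$ is an $Sp_g(\Z)$-equivariant isomorphism
\[
\mu:H_1(T_{g,r}^n,\Q)\to P_\Q.
\]
\end{proposition}

\begin{proof}
The fiber $X^\circ$ of the bundle $\T_{g,r}^n\to\T_g$ over $C$ is the
complement of the divisors $x_i=x_j$ in
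\[
X=C^n\times(T^\ast C-\text{zero section})^r.
\]
The map $H_1(X^\circ)\to H_1(X)$ is surjective, and its kernel is
generated by small loops about these divisors. Let $x_i$ and $x_j$ run
over two simple closed curves that cross once, carrying their cotangent
vectors if they have any, while the other points stay fixed off these
curves. This gives a torus in $X$ that meets the divisor $x_i=x_j$ once,
transversally, and misses the others. So each small loop bounds in
$X^\circ$. As $T^\ast C$ has non-zero degree, we conclude that
\[
H_1(X^\circ,\Q)=H_1(X,\Q)=H_\Q^{\oplus(r+n)}.
\]
Now consider the exact sequence
\[
H_1(X^\circ,\Q)\to H_1(T_{g,r}^n,\Q)\to H_1(T_g,\Q)\to0.
\]
On the first term, the monodromy of $\kappa_j$ is $2g-2$ times the $j$th
projection. The monodromy of $e$ factors through the last term, where it
is an isomorphism by (\ref{ceresa}). Hence $\mu$ is an isomorphism.
\end{proof}

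\section{A Vanishing Theorem for Subgroups of $Sp_g(\Z)$}
\label{vanishing}

For $x\in H_\Q$, define $n_x\in\End H_\Q$ by $n_x(y)=(x\cdot y)x$. The
assignment $x^2\mapsto n_x$ identifies $S^2H_\Q$ with the Lie algebra
$\spg$ of $Sp_g$. A subgroup $L$ of finite index in $Sp_g(\Z)$ contains
$\exp(kn_x)=1+kn_x$ for all sufficiently divisible integers $k$. In
particular, $L$ is Zariski dense in $Sp_g$.

\begin{proposition}\label{rigid}
If $V$ is a rational representation of $Sp_g$ with no trivial summand,
then $H^1(L,V)=0$.
\end{proposition}

\begin{proof}
We have to split an extension $0\to V\to E\to\Q\to0$ of $L$-modules.
Denote the action on $E$ by $\rho$. The element $1+kn_x$ acts unipotently
on $V$, and therefore on $E$. So
\[
N(x)=\tfrac1k\log\rho(1+kn_x)\in\End E
\]
is defined, and is independent of the sufficiently divisible integer $k$.
We claim that $N$ obeys the parallelogram law, which is to say that
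\[
D(x,y)=N(x+y)+N(x-y)-2N(x)-2N(y)
\]
vanishes identically. When $x\cdot y=0$, this follows by taking
logarithms in the identity of commuting elements
\[
(1+kn_{x+y})(1+kn_{x-y})=(1+kn_x)^2(1+kn_y)^2.
\]
Next suppose that $x',y'$ are both orthogonal to $x$ and $y$, and that
$x'\cdot y'=-x\cdot y$. Then
\[
0=D(x+x',y+y')+D(x-x',y-y')=2D(x,y)+2D(x',y').
\]
The first equality holds because both pairs of arguments are orthogonal.
The second comes from applying the law to the orthogonal pairs
$(x+y,x'+y')$, $(x-y,x'-y')$, $(x,x')$ and $(y,y')$. Since
$D(x',-y')=D(x',y')$, the conclusion $D(x,y)=-D(x',y')$ also holds when
$x'\cdot y'=x\cdot y$. As $g\ge3$, a pair with $x\cdot y\ne0$ is one of
three mutually orthogonal pairs with the same intersection number. Any
two of the three values of $D$ sum to zero, so all three vanish. This
proves the claim.

A function that obeys the parallelogram law is a quadratic form over $\Q$
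\cite{jvn}. So there is a linear map $\sigma:\spg\to\End E$ with
$\sigma(n_x)=N(x)$. It satisfies
\[
\sigma(\gamma\xi\gamma^{-1})=\rho(\gamma)\sigma(\xi)\rho(\gamma)^{-1},
\qquad\gamma\in L,\ \xi\in\spg,
\]
since this is clear when $\xi=n_x$. For $\gamma=1+kn_x$ both sides are
polynomials in $k$. Their linear terms give
$\sigma([n_x,\xi])=[\sigma(n_x),\sigma(\xi)]$. Thus $\sigma$ makes $E$ an
$\spg$-module, which is an extension of the trivial module by $V$. By
Weyl's theorem on complete reducibility and the hypothesis on $V$, the
vectors killed by $\spg$ form a line complementary to $V$. The last
display shows that $L$ preserves this line.
\end{proof}

\begin{corollary}\label{cohomology}
For such $V$, and every $L$ of finite index, restriction to the Torelli
group gives an isomorphism
\[
H^1(\Gamma_{g,r}^n(L),V)\cong\Hom_{Sp_g}(P_\Q,V).
\]
When $\Gamma_{g,r}^n(L)$ is torsion free, the inverse takes $f$ to the
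image under $f$ of the class of $\nu_0$.
\end{corollary}

\begin{proof}
The inflation-restriction sequence and (\ref{rigid}) show that
restriction imbeds the left side in $\Hom_L(H_1(T_{g,r}^n),V)$. This
equals the right side by (\ref{torelli}) and Zariski density. In the
torsion free case, the image under $f$ of the class of $\nu_0$ restricts
to $f\circ\mu$, so restriction is surjective. In general, apply this to a
torsion free normal subgroup $L'$ of finite index in $L$, and take
$L/L'$-invariants.
\end{proof}

\section{The Classification of Normal Functions}\label{classification}

In this section $\Gamma=\Gamma_{g,r}^n(L)$ is torsion free, and
$\M=\M_{g,r}^n(L)$. As always, $g\ge3$.

\begin{theorem}[Hain]\label{main}
Let $V$ be a polarizable variation of Hodge structure of weight $m<0$
over $\M$. Suppose that its monodromy comes from a rational
representation of $Sp_g$ with no trivial summand.
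\begin{enumerate}
\item[(a)] The group $\NF(\M,V)$ imbeds in $H^1(\Gamma,V_\Z)$, and is
therefore finitely generated. The map $f\mapsto f_\ast\nu_0$ is an
isomorphism from the space of morphisms of variations $P_\Q\to V_\Q$ onto
$\NF(\M,V)\otimes\Q$.
\item[(b)] If the monodromy representation is $V(\lambda)$, then
\[
\operatorname{rank}\NF(\M,V)=
\begin{cases}
1&\text{if $\lambda=\lambda_3$ and $m=-1$,}\\
r+n&\text{if $\lambda=\lambda_1$ and $m=-1$,}\\
0&\text{otherwise.}
\end{cases}
\]
\item[(c)] Modulo torsion, every element of $\NF(\M,\Lambda)$ is a half
integer multiple of $e$.
\item[(d)] If $m\ne-2$, every normal function of $V$ over a non-empty
Zariski open subset $U$ of $\M$ extends to a normal function over $\M$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (a) and (d) together. Let $\nu\in\NF(U,V)$, where $U=\M$ if
$m=-2$. Denote the $\Q$ variations of mixed Hodge structure attached to
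$\nu$ and $\nu_0$ by $E$ and $E_0$.

We first check that the local system $E$ extends to $\M$. Its monodromy
about a divisor in $\M-U$ is $1+N$, where $N$ kills $V_\Q$ and takes
values in $V_\Q$. Since $N$ vanishes on the weight graded quotients, the
relative weight filtration is the weight filtration itself. By
admissibility, $N$ is a morphism of type $(-1,-1)$ of the limit mixed
Hodge structure. Its image is thus a quotient of $\Q(1)$ inside a Hodge
structure of weight $m\ne-2$. So $N=0$, and $E$ is a $\Gamma$-module.

By (\ref{cohomology}), this module is the pushout of $E_0$ along an
equivariant map $f:P_\Q\to V_\Q$. That is, there is a map of local
systems $\phi:E_0\to E$ which restricts to $f$ and induces the identity
on $\Q$. We claim that $\phi$ is a morphism of variations. By
(\ref{fixed}), composition with $E\to\Q$ is a morphism of mixed Hodge
structures
\[
\Hom_\Gamma(E_0,E)\to\Hom_\Gamma(E_0,\Q).
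\]
It is injective. For an element of its kernel is a map $E_0\to V_\Q$.
This map kills the vectors $t\epsilon-\epsilon$ with $t\in T_{g,r}^n$,
and these span $P_\Q$ by (\ref{torelli}). It therefore factors through
$\Q$, and vanishes because $V_\Q$ has no invariants. Now the image of
$\phi$ is the projection $E_0\to\Q$, which lies in $W_0\cap F^0$. By
strictness so does $\phi$, which proves the claim.

In particular $f$ is a morphism of variations over $U$, and by continuity
over $\M$. If $k>0$ is an integer for which $k\phi$ preserves the
lattices, then
\begin{equation}\label{multiple}
k\nu=(kf)_\ast\nu_0\quad\text{on $U$.}
\end{equation}
So the map $f\mapsto f_\ast\nu_0$ in (a) is surjective. It is injective
because $f_\ast\nu_0$ has monodromy $f\circ\mu$. If the class of $\nu$ in
$H^1(\Gamma,V_\Z)$ vanishes, we can take $\phi$ to be the projection to
$\Q$ followed by an integral splitting of $E$. Then \eqref{multiple}
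holds with $f=0$ and $k=1$, so $\nu=0$. This proves (a).

The solutions $s\in JV$ of $ks=(kf)_\ast\nu_0$ form a finite unramified
covering of $\M$. By \eqref{multiple}, $\nu$ is a section of it over $U$.
This section extends to $\M$, as $\pi_1(U)\to\pi_1(\M)$ is surjective.
The extension is a normal function because its $k$th multiple is one.
This proves (d).

For (b), Schur's lemma shows that $\Hom_\Gamma(\Lambda_\Q,V_\Q)$ vanishes
unless $\lambda=\lambda_3$, and that $\Hom_\Gamma(H_\Q,V_\Q)$ vanishes
unless $\lambda=\lambda_1$. When non-zero, each is a one dimensional
Hodge structure of weight $m+1$, by (\ref{fixed}). Its generator is
therefore a morphism exactly when $m=-1$. Now apply (a).

For (c), we have $\nu=qe$ in $\NF(\M,\Lambda)\otimes\Q$ for some
$q\in\Q$. The monodromy of $\nu$ is integral. Evaluating it on a lift to
$T_{g,r}^n$ of a suitable bounding pair map, we find from (\ref{ceresa})
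that
\[
2q\;a_1\wedge b_1\wedge a_2\in\Lambda.
\]
The coefficient of $a_1\wedge b_1\wedge a_2$ minus the coefficient of
$a_3\wedge b_3\wedge a_2$ is an integral functional on $\bigwedge^3H$
that vanishes on $\theta\wedge H$. Applying it gives $2q\in\Z$.
\end{proof}

\section{Picard Groups}\label{picard}

We conclude with two of the applications made in \cite{hain}. Here $L$ is
any subgroup of finite index in $Sp_g(\Z)$. The first application
involves the trivial representation, which (\ref{rigid}) excludes. For it
we use the classical fact that $H^1(L,\Q)=0$ when $g\ge2$
\cite[\S16]{bms}.

\begin{corollary}
The group $H^1(\Gamma_{g,r}^n(L),\Q)$ vanishes, and
$\Pic\M_{g,r}^n(L)$ is finitely generated.
\end{corollary}

\begin{proof}
Both $H^1(L,\Q)$ and $\Hom_L(P_\Q,\Q)$ vanish, so the first assertion
follows from (\ref{torelli}) and the inflation-restriction sequence.
Apply it to a torsion free subgroup $L'$ of finite index in $L$. A smooth
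projective compactification of $\M_{g,r}^n(L')$ then has first Betti
number zero, and so has no holomorphic $1$-forms. It dominates a smooth
projective compactification $X$ of the smooth locus of $\M_{g,r}^n(L)$,
which therefore has none either. Hence $\Pic X$ is finitely generated. It
maps onto the Picard group of the smooth locus, and this contains
$\Pic\M_{g,r}^n(L)$ because $\M_{g,r}^n(L)$ is normal.
\end{proof}

The second application is the Franchetta theorem with level, which we
state for sections of the relative Picard scheme.

\begin{corollary}
The rational sections of the relative Picard scheme of the universal
curve over $\M_g(L)$ form a finitely generated group of rank one, with
torsion subgroup $H^0(L,H_\Q/H)$. The degree of each is divisible by
$g-1$.
\end{corollary}

\begin{proof}
Torsion sections are the monodromy invariant points of $H_\Q/H$. For the
other assertions we may shrink $L$, and so assume that it is torsion
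free. Sections of degree zero are generically defined normal functions of
$H$, and form a finite group by (\ref{main}). Since $K_C$ has non-zero
degree, the whole group is finitely generated of rank one.

Let $\delta$ be a section of degree $d$. Then $(2g-2)\delta-dK_C$ is
torsion. By (\ref{main})(d), $\nu=d\,x_1-\delta$ is a normal function
over $\M_g^1(L)$, and $(2g-2)\nu=d\kappa_1$ modulo torsion. As the
monodromy of $\nu$ is integral, it suffices to find an element of $T_g^1$
on which the monodromy of $\kappa_1$ is $\pm2a_1$.

Insert an annulus containing the marked point into the chain
$R_2,\dots,R_g$ from the proof of (\ref{upper}). The product of the
$\beta(R_i,a_1)$ now pushes the marked point once around this annulus, so
its monodromy is $\pm(2g-2)a_1$. Each factor commutes with the twists
about curves disjoint from $\partial R_i$, and the classes of these
curves span $a_1^\perp$. By equivariance, the monodromy of each factor
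lies in $\Z a_1$. The $g-1$ factors are conjugate under mapping classes
that fix $a_1$, so their monodromies are equal. Each is therefore
$\pm2a_1$.
\end{proof}

\end{document}
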